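\documentclass[10pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title[Catalan Objects by Type and Components]
{Enumeration of Catalan Objects by Type and Components: a Double Count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rhoades found a product formula for the number of noncrossing partitions,
nonnesting partitions, Dyck paths, or plane forests having a given type and
a given number of connected components. We prove this formula by a single
double count: moving one component to the inside of another preserves type
and lowers the number of components by one. The proof needs no cycle lemma,
convolution identity, inclusion-exclusion, or generating function, and it
treats all values of the parameters alike. Kreweras's formula follows as a
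corollary.
\end{abstract}
\maketitle

\section{Introduction}

Many of the families counted by the \emph{Catalan numbers}
$\frac{1}{n+1}\binom{2n}{n}$ can be counted in finer detail. Kreweras
\cite{Kreweras} counted noncrossing partitions according to their block
sizes, or \emph{type}. Rhoades \cite[Theorem 2.3]{Rhoades} showed that the
answer remains a product when the number of \emph{connected components} is
prescribed as well, and that the same product counts three other families.
The purpose of this paper is to give a short, self-contained proof of
Rhoades's theorem. We begin with the four families.

Draw a set partition of $[n]=\{1,\dots,n\}$ by joining consecutive elements
of each block with an arc. For $a<b<c<d$, the arcs $(a,c)$ and $(b,d)$
\emph{cross}, while the arcs $(a,d)$ and $(b,c)$ \emph{nest}. A partition is
\emph{noncrossing} if no two of its arcs cross and \emph{nonnesting} if no
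two nest. It has \emph{type} $\rr=(r_1,\dots,r_n)$ if exactly $r_i$ of its
blocks have size $i$. Its \emph{connected components} are the pieces obtained
by cutting between $i$ and $i+1$ whenever no block meets both $[1,i]$ and
$[i+1,n]$. For instance, $\{1,3\,/\,2\,/\,4,5\}$ has type $(1,2,0,0,0)$ and
two components.

A \emph{Dyck path} of length $2n$ goes from $(0,0)$ to $(2n,0)$ by steps
$U=(1,1)$ and $D=(1,-1)$, staying weakly above the $x$-axis. It has
\emph{ascent type} $\rr$ if exactly $r_i$ of its maximal runs of $U$'s have
length $i$. Its \emph{returns} are its points on the $x$-axis other than the
two endpoints. The path $UUDUDDUUDD$ has ascent type $(1,2,0,0,0)$ and one
return.

A \emph{plane tree} is a rooted tree in which the children of each vertex
are ordered from left to right, and a \emph{plane forest} is a sequence of
plane trees. The \emph{downdegree sequence} $(r_0,r_1,\dots)$ of a tree or
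forest records the number $r_i$ of vertices with $i$ children.
\emph{Preorder} lists the root of a tree first and then, recursively, the
subtrees of its children from left to right. A tree has a \emph{terminal
rooted twig} if its last vertex in preorder is a child of the root.

Throughout the paper we fix $n\geq 1$, put $\vv=(1,2,\dots,n)$, and fix a
vector $\rr=(r_1,\dots,r_n)$ of nonnegative integers with $\rr\cdot\vv=n$.
We write
\[
k=|\rr|=r_1+\cdots+r_n,\qquad \rr!=r_1!\cdots r_n!,\qquad
(y)_j=y(y-1)\cdots(y-j+1),
\]
with $(y)_0=1$. The classical enumeration by type reads as follows.

\begin{thm}\label{thm:type}
Each of the following sets has $(n)_{k-1}/\rr!$ elements:
\begin{enumerate}
\item the noncrossing partitions of $[n]$ of type $\rr$;
\item the nonnesting partitions of $[n]$ of type $\rr$;
\item the Dyck paths of length $2n$ and ascent type $\rr$;
\item the plane trees on $n+1$ vertices with downdegree sequence
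$(n-k+1,r_1,\dots,r_n)$.
\end{enumerate}
\end{thm}

Part 1 is Kreweras's formula \cite[Theorem 4]{Kreweras}. Bijections carrying
it to the other families appear in work of Athanasiadis \cite{Ath},
Dershowitz and Zaks \cite{DZ}, and Armstrong and Eu \cite{ArmEu}. We will
not assume Theorem~\ref{thm:type}.

The refinement by components has two proofs in \cite{Rhoades}. The first
counts connected objects with a cycle lemma. It then reaches $m$ components
through a convolution identity of Raney \cite{Raney}, inclusion-exclusion,
and the evaluation of an alternating binomial sum. The second, due to
Krattenthaler \cite[Section 3]{Rhoades}, applies Lagrange inversion to a
functional equation. Armstrong and Rhoades \cite{ArmRho} used the formula to
count regions of the Shi arrangement, and they counted the corresponding
regions of the Ish arrangement directly. The later bijection of Leven,
Rhoades, and Wilson \cite{LRW} between these sets of regions therefore gives
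a third route to the formula.

Our proof compares objects having $m$ components with objects having $m+1$.
In a noncrossing partition, one can pick up a component and set it down
between two adjacent points of another component. Counting these moves in
two ways gives the ratio of the two numbers. This leaves only the case in
which each block is a component by itself, where the answer is a multinomial
coefficient.

The method is modeled on proofs of Cayley's formula, namely Clarke's
recurrence \cite{Clarke} and Pitman's double count of forests \cite{Pitman}.
The closest argument we know is that of Guo and Guo \cite[Section 4]{GuoGuo},
who obtain Part 4 of Theorem~\ref{thm:type} by repeatedly detaching a subtree
and leaving a leaf in its place. The trees in their forests are not required
to have terminal rooted twigs. We instead detach a connected piece and leave
nothing in its place. To our knowledge, Rhoades's formula has not previously
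been proved in this way.

Section 2 contains the double count (Lemma~\ref{lem:double}) and the proof
of Rhoades's theorem (Theorem~\ref{thm:main}), including the standard
encodings of the four families by words. In Section 3 we sum over the number
of components to recover Theorem~\ref{thm:type}.

\section{Main Results}

To treat the four families together, we work with words
$w=w_1\cdots w_\ell$ whose letters are nonnegative integers. Such a word has
$\ell+1$ \emph{gaps}, numbered $0,\dots,\ell$, where gap $i$ has $i$ letters
to its left. The \emph{height} of gap $i$ is
\[
H_i=w_1+\cdots+w_i-i .
\]
We call $w$ a \emph{\L ukasiewicz word} if all heights are nonnegative and
$H_\ell=0$. (The customary definition appends one more letter $0$; compare
\cite[Section 5.3]{EC2}.) A gap of such a word is \emph{low} if its height
is zero and \emph{high} otherwise. A \emph{prime} is a nonempty
\L ukasiewicz word whose only low gaps are its two ends. The first letter of
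a prime is nonzero, since $H_1\geq0$.

Cutting a \L ukasiewicz word at its low gaps splits it into primes, which we
call its \emph{components}. Thus a word of length $\ell$ with $m$ components
has $m+1$ low gaps and $\ell-m$ high gaps. For example, $21020$ has heights
$0,1,1,0,1,0$ and components $210$ and $20$.

\begin{lem}\label{lem:insert}
Consider triples $(u,p,g)$, where $u$ is a \L ukasiewicz word, $p$ is a
prime, and $g$ is a gap of $u$. Inserting $p$ at $g$ and marking the first
letter of $p$ is a bijection from these triples to \L ukasiewicz words with
one marked nonzero letter. The gap just before the marked letter has the
same height as $g$.
\end{lem}

\begin{proof}
Insertion replaces $g$ by the gaps of $p$, each raised by the height of $g$,
and changes no other height. So the result is a \L ukasiewicz word, and the
last assertion holds.

Conversely, let $w_i$ be a nonzero letter of a \L ukasiewicz word. Let
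$j\geq i$ be least with $H_j\leq H_{i-1}$; it exists because the final height
is zero. Since $H_i\geq H_{i-1}$ and each letter lowers the height by at most
one, we have $H_j=H_{i-1}$. Hence $w_i\cdots w_j$ is the unique prime
starting at position $i$, and deleting it leaves a \L ukasiewicz word.
\end{proof}

A word has \emph{type} $\rr$ if its nonzero letters are $r_1$ ones, $r_2$
twos, and so on. A \L ukasiewicz word of type $\rr$ has length $n$ and has
$k$ nonzero letters. Let $W_m$ be the set of these words having $m$
components, and let $N_m=|W_m|$.

\begin{lem}\label{lem:double}
For $1\leq m<k$ we have
\begin{equation}\label{eq:double}
(m+1)(k-m)\,N_m=m\,(n-m-1)\,N_{m+1}.
\end{equation}
\end{lem}

\begin{proof}
We count the quadruples $(u,p,a,b)$ in which $u$ is a \L ukasiewicz word with
$m$ components, $p$ is a prime such that the concatenation $up$ has type
$\rr$, $a$ is a low gap of $u$, and $b$ is a high gap of $u$. We apply
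Lemma~\ref{lem:insert} in two ways.

\emph{Insert $p$ at the high gap $b$.} This gives an arbitrary word of $W_m$
with a marked nonzero letter that does not begin a component. There are
$k-m$ such letters. The low gaps are unaffected, so $a$ is any one of the
$m+1$ low gaps of this word. This yields the left side of \eqref{eq:double}.

\emph{Insert $p$ at the low gap $a$.} This gives an arbitrary word of
$W_{m+1}$ with a marked component, and $b$ is any high gap outside that
component. Choose $b$ first, in $n-m-1$ ways. It lies inside exactly one of
the $m+1$ components, which leaves $m$ choices for the marked one. This
yields the right side.
\end{proof}

For example, if $\rr=(1,2,0,0,0)$, then $n=5$, $k=3$, and
\begin{align*}
W_1&=\{21200,\ 22010,\ 22100\},\\
W_2&=\{1|2200,\ 2200|1,\ 20|210,\ 210|20\},\\
W_3&=\{1|20|20,\ 20|1|20,\ 20|20|1\},
\end{align*}
where bars separate components. Equation \eqref{eq:double} reads
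$2\cdot2\cdot3=1\cdot3\cdot4$ for $m=1$ and $3\cdot1\cdot4=2\cdot2\cdot3$
for $m=2$.

Extending notation of Zeng \cite{Zeng}, Rhoades states his formula in terms
of the polynomial
\[
A^{(m)}_{\rr}(x;\vv)
=\frac{(k-1)!}{(k-m)!}\,\frac{x}{x+n}\,\frac{(x+n)_{k-m+1}}{\rr!}
=\frac{(k-1)!}{(k-m)!}\,\frac{x\,(x+n-1)_{k-m}}{\rr!}.
\]
The next result is \cite[Theorem 2.3]{Rhoades}. Its case $m=1$ is the count
of connected objects \cite[Theorem 2.2]{Rhoades}.

\begin{thm}[Rhoades]\label{thm:main}
Let $1\leq m\leq k$. Each of the following sets has
\begin{equation}\label{eq:main}
-A^{(m)}_{\rr}(-m;\vv)=\frac{m\,(k-1)!\,(n-m-1)_{k-m}}{(k-m)!\;\rr!}
\end{equation}
elements:
\begin{enumerate}
\item the noncrossing partitions of $[n]$ of type $\rr$ with $m$ connected
components;
\item the nonnesting partitions of $[n]$ of type $\rr$ with $m$ connected
components;
\item the Dyck paths of length $2n$ and ascent type $\rr$ with $m-1$ returns;
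\item the plane forests on $n+m$ vertices with downdegree sequence
$(n-k+m,r_1,\dots,r_n)$ which consist of $m$ trees, each having a terminal
rooted twig.
\end{enumerate}
\end{thm}

\begin{proof}
In a word of $W_k$, each component has just one nonzero letter, so it
consists of a letter $i$ followed by $i-1$ zeros. These components can come
in any order, so $N_k=k!/\rr!$. Lemma~\ref{lem:double} now gives
\[
N_m=\frac{k!}{\rr!}\prod_{j=m}^{k-1}
\left(\frac{j}{j+1}\cdot\frac{n-j-1}{k-j}\right)
=\frac{k!}{\rr!}\cdot\frac{m}{k}\cdot\frac{(n-m-1)_{k-m}}{(k-m)!},
\]
which is \eqref{eq:main}.

This finishes the counting. It remains to check that the usual encodings
identify each of the four sets with $W_m$. Up to trailing zeros they are the
encodings used in \cite{Rhoades}. For partitions see also Athanasiadis
\cite{Ath} and the ``open block policies'' of Fink and Iriarte Giraldo
\cite{FI}.

\smallskip
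1 and 2. Encode a partition of $[n]$ by the word $w$ in which $w_i$ is the
size of the block with minimum $i$, or $0$ if there is no such block. The
partitions with a given word $w$ are built by scanning $i=1,\dots,n$. If
$w_i>0$, then $i$ starts a block whose final size is to be $w_i$. If $w_i=0$,
we choose an unfinished block and join $i$ to its current largest element.
After step $i$, the unfinished blocks lack $H_i$ elements in total. Hence,
whatever choices are made, the scan can be carried out and finishes every
block exactly when $w$ is a \L ukasiewicz word. Moreover, $H_i=0$ exactly
when no block meets both $[1,i]$ and $[i+1,n]$. So the encoding preserves
both the type and the number of components.

Suppose that we join $i$ to $a$ when another element $b$ is also available.
Then $b$ is later joined to some $j>i$, and the arcs $(a,i)$ and $(b,j)$
cross if $a<b$ and nest if $b<a$. Every crossing or nesting arises in this
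way, with $i$ the smaller of its two right endpoints. The partition is
therefore noncrossing exactly when we always choose the largest available
element, and nonnesting exactly when we always choose the smallest. Thus
each word of $W_m$ encodes exactly one partition of each kind.

\smallskip
3. A Dyck path of length $2n$ can be written uniquely as
$U^{w_1}D\,U^{w_2}D\cdots U^{w_n}D$. A path of this form is at height $H_i$
after its $i$th down step, so it is a Dyck path exactly when $w$ is a
\L ukasiewicz word. The lengths of its runs of $U$'s are the nonzero letters
of $w$, and its returns correspond to the low gaps other than $0$ and $n$.

\smallskip
4. Encode a plane tree on $\ell+1\geq2$ vertices by $w=w_1\cdots w_\ell$,
where $w_i$ is the number of children of the $i$th vertex in preorder. The
last vertex, a leaf, is omitted. Preorder is produced by a stack which
initially holds the root: at each step we remove the top vertex and push its
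children, with the leftmost on top. After step $i\leq\ell$ the stack holds
$H_i+1$ vertices. This number is positive, and equals $1$ for $i=\ell$, so
$w$ is a \L ukasiewicz word. Conversely, given a \L ukasiewicz word $w$ of
length $\ell$, running the stack and creating $w_i$ children at step $i$
builds the unique tree with word $w$.

The rightmost child of the root lies at the bottom of the stack from step
$1$ until its removal. It is therefore removed at step $i+1$, where $i\geq1$
is least with $H_i=0$. The tree has a terminal rooted twig exactly when this
child is the last vertex, that is, when $w$ is prime. Concatenating the
words of the $m$ trees now gives a bijection from the forests in Part 4 to
$W_m$. Indeed, the forest of a word in $W_m$ has $n+m$ vertices, of which
$r_i$ have $i$ children for each $i\geq1$ and the other $n-k+m$ are leaves.
\end{proof}

No case was excluded along the way. In particular, for $\rr=(n,0,\dots,0)$
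the proof gives $N_n=1$, and the factor with $j=n-1$ gives $N_m=0$ for $m<n$.

The application to symmetric functions in \cite{Rhoades} can be read from
the same words. A sequence in $[n]^n$ with $w_i$ entries equal to $i$ is a
\emph{parking function} when $w$ is a \L ukasiewicz word, and it has $m-1$
\emph{returns} when $w$ has $m$ components. The sequences with a given $w$
form one $\mathfrak{S}_n$-orbit, whose Frobenius characteristic is the
product $h_{w_1}\cdots h_{w_n}$ of complete homogeneous symmetric functions
(see Stanley \cite{StanPark}). Hence \eqref{eq:main} is the coefficient of
$h_1^{r_1}\cdots h_n^{r_n}$ in the Frobenius characteristic of the action on
parking functions with $m-1$ returns.

\section{Proof of Theorem 1.1 using Connected Components}

By the encodings in Section 2, each set in Theorem~\ref{thm:type} is in
bijection with the set of all \L ukasiewicz words of type $\rr$. If $k=n$,
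the only such word is $11\cdots1$, and $(n)_{n-1}/n!=1$. If $k<n$, then
\eqref{eq:main} can be written as
\[
N_m=\frac{(k-1)!}{\rr!}\cdot m\binom{n-m-1}{n-k-1}.
\]
Here $m\binom{n-m-1}{n-k-1}$ counts the subsets of $[n]$ of size $n-k+1$
whose second smallest element is $m+1$. Every subset of this size is counted
for exactly one $m$ with $1\leq m\leq k$. Therefore
\[
\sum_{m=1}^{k}N_m=\frac{(k-1)!}{\rr!}\binom{n}{n-k+1}=\frac{(n)_{k-1}}{\rr!},
\]
which proves Theorem~\ref{thm:type}. \qed

\section{Acknowledgments}

Theorem~\ref{thm:main} and its application to parking functions are due to
Rhoades. The encodings by words and the first-passage argument in
Lemma~\ref{lem:insert} are classical. The idea of counting forests by
changing the number of components one at a time comes from the work of
Clarke, Pitman, and Guo and Guo cited above. The contribution of this paper
is the double count in Lemma~\ref{lem:double} and the resulting proof of
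Theorem~\ref{thm:main}.

\end{document}
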